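# Zero mode vacua of a self-interacting scalar field in expanding cosmological spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a quantised scalar field with a polynomial potential of even degree $N$ in $(1+1)$-dimensional spatially compact cosmologies that expand from an initial singularity. For a free field, the spatially constant mode is known to give a two-parameter family of "in" vacua. We prove, nonperturbatively and at any coupling, that this family persists if and only if $\int C(\eta)(1+|\eta|)^N d\eta$ converges at the singularity, where $C$ is the conformal factor. When the integral converges every state is asymptotically free in the past, and when it diverges no state is. For a scale factor $t^\nu$, the condition reads $\nu<(N+1)/(N-1)$. For a quartic potential we also find the early time dynamics beyond this threshold, for every singularity at finite cosmological time. In the spatially compact Milne spacetime, we prove that a pointlike, sharply switched Unruh-DeWitt detector has a finite response in the interacting vacua, and that its early time response determines both vacuum parameters.

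## 1 Introduction

On a compact space, the spatially constant mode of a massless field behaves as a free particle and has no preferred Fock vacuum. Ford and Pathinayake [1] observed that a massive field shares this problem when a vanishing scale factor switches off the mass. Toussaint and Louko [2] showed that in $1+1$ dimensions the vacua of this "massive zero mode" form a family with two real parameters, assuming that the mode is asymptotically linear in conformal time. They also found numerically that an Unruh-DeWitt detector [3] in the spatially compact Milne spacetime is sensitive to the parameters. Later work has treated locally de Sitter cosmologies [4,5] and the massless field in Milne [6].

This description of the vacua rests on the linear field equation. As the zero mode grows towards the singularity, a self-interaction could invalidate it. Ref. [2] closes by asking whether a $\phi^4$ term produces secular growth, how the growth depends on the vacuum, and how it affects the detector.

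In this paper we answer these questions for the early time region, nonperturbatively in the self-coupling. We find a necessary and sufficient condition on the expansion law for the vacua of [1,2] to have interacting counterparts, and we show in Milne that a detector distinguishes all of these counterparts from each other.

We work in two dimensions because the interacting theory can there be defined without a cutoff. Its time evolution on curved backgrounds was studied in [7], and the de Sitter model is constructed in [8]. Late time secular growth has been found perturbatively in [9], and interacting particle creation has been studied numerically in [10]. Wave operators at cosmological singularities were obtained by Bachelot [11] for linear fields and for a classical semilinear equation. Integral conditions similar to ours govern the asymptotically linear solutions of the classical Emden-Fowler equation [12]. We are not aware of an earlier nonperturbative construction of "in" states for an interacting quantum field at an initial singularity.

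We begin in Section 2 by defining the dynamics and bounding the energy towards the singularity. Section 3 establishes the threshold, constructs the vacua and addresses secular growth. Section 4 treats expansion laws beyond the threshold. In Section 5 we specialise to Milne and analyse the detector, and we also resolve a peculiar velocity effect that was left unexplained in [2]. Section 6 gives concluding remarks. A lower bound on the interaction is derived in the appendix.

We set $\hbar=c=1$, and $ds^2>0$ for timelike separations. The letter $K$ denotes positive constants that may change from line to line. They may depend on the model and on fixed state vectors, but not on momenta or on times $\eta,s\le0$.

## 2 Interacting scalar field in a spatially compact cosmological spacetime

In this section we define the quantum theory and derive the two estimates on which the rest of the paper relies.

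### 2.1 Spacetime and Hamiltonian

The line element is

$$ds^2=C(\eta)(d\eta^2-dx^2),\qquad x\sim x+L, \tag{2.1}$$

where $C$ is smooth and positive on an interval $(\eta_{in},\eta_{out})$ that contains $0$. The endpoint $\eta_{in}$ may be finite or $-\infty$. We assume throughout that

$$C'(\eta)\ge0\ \text{ for }\eta\le0,\qquad C(\eta)\to0\ \text{ as }\eta\to\eta_{in}. \tag{2.2}$$

The field is real and periodic, with the Lagrangian density

$$\mathcal L=\tfrac12\left[(\partial_\eta\phi)^2-(\partial_x\phi)^2\right]-C(\eta)P(\phi), \tag{2.3}$$

where $P$ is a real polynomial of even degree $N\ge2$ with leading coefficient $\lambda>0$. The theory of [2] is the case $P=\frac12m^2\phi^2$.

The Hilbert space is $\mathcal H=L^2(\mathbb R,dq)\otimes\mathfrak F$, where $\mathfrak F$ is the Fock space of the oscillator modes, $k\in(2\pi/L)\mathbb Z\setminus\{0\}$. In the Schrödinger picture,

$$\phi(x)=q+\xi(x),\qquad \xi(x)=\sum_{k\ne0}e^{-ikx}\xi_k,\qquad \xi_k=\frac{a_k^\dagger+a_{-k}}{\sqrt{2|k|L}} . \tag{2.4}$$

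With $p=-i\partial_q$, the massless free Hamiltonian is

$$H_0=\frac{p^2}{2L}+H_{osc},\qquad H_{osc}=\sum_{k\neq0}|k|\,a_k^\dagger a_k . \tag{2.5}$$

We write $\mathcal N=\sum a_k^\dagger a_k$ for the number operator and $T=\sum k\,a_k^\dagger a_k$ for the total momentum. We let $\mathcal D$ be the span of the products of Schwartz functions of $q$ with occupation number basis vectors.

We realise $\mathfrak F$ as the $L^2$ space of the Gaussian field $\xi$, whose covariance is $-(2\pi)^{-1}\ln|2\sin(\pi(x-x')/L)|$. Colons denote Wick ordering with respect to this covariance. Local covariance [13] requires instead Wick ordering with respect to $-(2\pi)^{-1}\ln(M\sqrt C\,|x-x'|)$, where $M$ is a fixed mass. At coincidence the two kernels differ by

$$c(\eta)=\frac1{4\pi}\ln\frac{M^2L^2C(\eta)}{4\pi^2}. \tag{2.6}$$

Writing $P_c=\exp(\frac c2\partial_\phi^2)P$, the Hamiltonian is therefore $H(\eta)=H_0+W(\eta)$, where

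$$W(\eta)=C\int_0^L\! :\!P_c(q+\xi(x))\!:dx=C\sum_{l=0}^N\frac{P_c^{(l)}(q)}{l!}X_l,\qquad X_l=\int_0^L\!:\!\xi(x)^l\!:dx . \tag{2.7}$$

Note that $X_0=L$ and $X_1=0$. Each $X_l$ is a Wick polynomial with a square summable kernel. It hence lies in every Gaussian $L^r$ space with $r<\infty$, and $(\mathcal N+1)^{j/2}X_l(\mathcal N+1)^{-(j+l)/2}$ is bounded for every $j\ge0$ [14].

We shall use the weights

$$\rho(\eta)=1+|\eta|,\qquad \ell(\eta)=(1+|c(\eta)|)^{N/2}. \tag{2.8}$$

The coefficient of $\phi^j$ in $P_c$ is bounded by $K\ell^{1-j/N}$, and so is its $c$-derivative. For $\eta\le0$, $C\ell$ is bounded and

$$C\ell\le KC\rho^{N/2}+Ke^{-|\eta|/2}. \tag{2.9}$$

Indeed, $\ell\le K\rho^{N/2}$ where $C\ge e^{-|\eta|}$, and elsewhere we may use $C\ell\le K\sqrt C$.

### 2.2 Time evolution

Let $V_j=\int_0^L:\!(q+\xi)^j\!:dx$. We show in the appendix that there is a translation invariant function $Y(\xi)\ge0$, with all exponential moments finite, such that $\mathcal V:=V_N+Y$ satisfies

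$$1+q^N+\sum_{j=1}^{N-1}|V_j|^{N/j}\le K\mathcal V,\qquad \mathcal V\le Kq^N+Z(\xi), \tag{2.10}$$

where $Z$ lies in every $L^r$ with $r<\infty$.

Gross's logarithmic Sobolev inequality [15] gives the quadratic form bound $F\le2\mathcal N+\ln\mathbb E\,e^F$ for any function $F(\xi)\ge0$. Taking $F$ to be a large multiple of $Y$, we obtain, for every $\varepsilon>0$,

$$Y\le\varepsilon H_{osc}+K_\varepsilon . \tag{2.11}$$

As $W$ depends on $\eta$ only through $C$, we may write $W'=C'\widetilde W$, where $\widetilde W=(1+\frac1{4\pi}\partial_c)(W/C)$. Both $W/C$ and $\widetilde W$ equal $\lambda V_N$ plus a combination of the $V_j$, $j<N$, with coefficients bounded by $K\ell^{1-j/N}$. Young's inequality and (2.10) then give

$$|W/C-\lambda\mathcal V|,\ \ |\widetilde W-\lambda\mathcal V|\ \le\ \varepsilon\mathcal V+\lambda Y+K_\varepsilon\ell . \tag{2.12}$$

Set $A(\eta)=H(\eta)+b$. By (2.11) and (2.12), for any $\varepsilon\in(0,1)$ the constant $b$ can be chosen so that

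$$K^{-1}(1+H_0+C\mathcal V)\le A\le K(1+H_0+C\mathcal V),\qquad A\ge1+(1-\varepsilon)H_0 . \tag{2.13}$$

These bounds hold uniformly for $\eta\le0$, and also on any compact time interval. Thus $H(\eta)$ is a closed semibounded form on the fixed domain $\mathcal Q$, the intersection of the form domains of $H_0$ and $\mathcal V$. We use the associated self-adjoint operator, and we write $\|\psi\|_\eta=\|A(\eta)^{1/2}\psi\|$.

Kisyński's theorem [16] states that closed semibounded forms with a fixed domain $\mathcal Q$, depending on time in a $C^2$ manner as operators $\mathcal Q\to\mathcal Q^*$, generate a unique unitary propagator $U(\eta,s)$. The propagator is locally uniformly bounded on $\mathcal Q$. Solutions with data in $\mathcal Q$ are continuous in $\mathcal Q$ and $C^1$ in $\mathcal Q^*$, and solutions with data in the domain of $H(s)$ are $C^1$ in $\mathcal H$. The theorem applies here because $W$ is a combination of the $V_j$ with smooth coefficients. By uniqueness, $U$ commutes with $T$.

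For $\psi(\eta)=U(\eta,0)\psi$ we have

$$\frac d{d\eta}\|\psi(\eta)\|_\eta^2=\langle\psi(\eta),W'(\eta)\psi(\eta)\rangle . \tag{2.14}$$

This follows from a difference quotient when $\psi$ is in the domain of $H(0)$, and its integrated form extends to $\mathcal Q$ by density.

### 2.3 Estimates towards the singularity

From (2.11)–(2.13) and $C'\ge0$ we have $W'\ge-KC'\ell A$. Since $\int_{\eta_{in}}^0C'\ell\,d\eta=\int_0^{C(0)}\ell\,dC$ is finite, Gronwall's inequality gives

$$\|U(\eta,s)\psi\|_\eta\le K\|\psi\|_s,\qquad \eta\le s\le0 . \tag{2.15}$$

In particular, the expectation value of $H_0$ stays bounded towards the singularity.

Next let $h(q)=R\tanh(q/R)$. As $h$ commutes with $W$ and $H_{osc}$,

$$\frac d{d\eta}\|h\psi(\eta)\|^2=\frac2L\operatorname{Re}\langle h'h\psi(\eta),p\psi(\eta)\rangle . \tag{2.16}$$

Hence $\|h\psi(\eta)\|$ changes at a rate of at most $\|p\psi(\eta)\|/L$. Letting $R\to\infty$ and using (2.15), we find for $\psi\in\mathcal Q$ that

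$$\|q\psi(\eta)\|\le K\rho(\eta)\|\psi\|_0,\qquad\eta\le0 . \tag{2.17}$$

## 3 "In" vacua of the interacting field

In this section we compare the interacting evolution with the massless free evolution. Under the latter, $q$ grows as $\eta p/L$, so that the interaction energy is of order $C|\eta|^N$. This suggests the condition

$$\int_{\eta_{in}}^0C(\eta)(1+|\eta|)^N\,d\eta<\infty . \tag{3.1}$$

**Result 1.** *Assume (2.2). If (3.1) holds, the strong limit*

$$\Omega=\lim_{\eta\to\eta_{in}}\Omega(\eta),\qquad\Omega(\eta):=U(0,\eta)e^{-i\eta H_0}, \tag{3.2}$$

*exists and is unitary. If (3.1) fails, and $\|U(\eta,0)\psi-e^{i\vartheta(\eta)}e^{-i\eta H_0}\chi\|\to0$ as $\eta\to\eta_{in}$ for some real function $\vartheta$, then $\psi=\chi=0$.*

### 3.1 Existence and unitarity

Assume (3.1). By (2.9), the function

$$w(\eta)=\int_{\eta_{in}}^\eta C(\rho^N+\ell)\,d\eta' \tag{3.3}$$

is finite, and it tends to zero at $\eta_{in}$. Let $S_s=1+p^2+q^2/\rho(s)^2+\mathcal N$. For $\chi\in\mathcal D$ and $\eta\le s\le0$, we claim that

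$$\|W(\eta)e^{-i(\eta-s)H_0}\chi\|\le K\,w'(\eta)\,\|S_s^{N/2}\chi\| . \tag{3.4}$$

To see this, expand (2.7) in the monomials $q^jX_l$, $j+l\le N$. The free evolution preserves $\mathcal N$, and it replaces $q$ by $q+(\eta-s)p/L$. This is $\rho(\eta)$ times a combination of $q/\rho(s)$ and $p$ with bounded coefficients. The commutator of $q/\rho(s)$ and $p$ has modulus at most one, so any product of $j$ such factors is bounded relative to $(1+p^2+q^2/\rho(s)^2)^{j/2}$, uniformly in $s$. The number operator bound on $X_l$ and the inequality $\rho^j\ell^{1-j/N}\le\rho^N+\ell$ then give (3.4).

Write $W_I(\eta)=e^{i\eta H_0}W(\eta)e^{-i\eta H_0}$. On $\mathcal D$ we have $\Omega'(\eta)=i\Omega(\eta)W_I(\eta)$. By (3.4) with $s=0$, this derivative is integrable, which is Cook's criterion [17]. The limit (3.2) therefore exists as an isometry, and

$$\|(\Omega(\eta)-\Omega)\chi\|\le Kw(\eta)\|S_0^{N/2}\chi\| . \tag{3.5}$$

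For unitarity we localise an arbitrary solution in phase space at a very early time, in the spirit of Enss's method [17]. Let $\psi\in\mathcal Q$. By (2.15) and (2.17), the expectation value of

$$1+p^2+q^2/\rho(s)^2+H_{osc}$$

in $\psi(s)$ is bounded uniformly in $s\le0$. Let $\chi$ be the projection of $\psi(s)$ to the spectral subspace in which this operator is at most $\Lambda$. Then

$$\chi\in\mathcal D,\qquad\|\psi(s)-\chi\|^2\le K/\Lambda,\qquad\|S_s^{N/2}\chi\|\le K\Lambda^{N/2}.$$

Applying Duhamel's formula and (3.4) to $\chi$, we obtain, for all $\eta\le s$,

$$\big\|e^{i\eta H_0}\psi(\eta)-e^{isH_0}\psi(s)\big\|\le K\Lambda^{-1/2}+K\Lambda^{N/2}w(s). \tag{3.6}$$

We may first take $\Lambda$ large and then take $s$ close to $\eta_{in}$. Hence $\Omega(\eta)^*\psi$ converges for all $\psi$ in the dense set $\mathcal Q$. A strong limit of unitaries whose adjoints also converge strongly is unitary. This proves the first half of Result 1.

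### 3.2 Necessity of the condition

Suppose that (3.1) fails. Then $\eta_{in}=-\infty$, and $J(s):=\int_s^0C\eta^Nd\eta$ diverges as $s\to-\infty$. We adapt Glassey's nonscattering argument [18].

For $\chi\in\mathcal D$, the expansion used for (3.4) gives

$$W_I(\eta)\chi=\lambda L^{1-N}C\eta^Np^N\chi+r(\eta),\qquad\|r(\eta)\|\le KC\sum_{j<N}\rho^j\ell^{1-j/N}. \tag{3.7}$$

The bound on $r$ is at most $\varepsilon C\rho^N+K_\varepsilon C\ell$ for every $\varepsilon>0$. By (2.9), it follows that $\int_s^0\|r\|\,d\eta=o(J(s))$.

Now suppose that $u(\eta)=e^{i\eta H_0}U(\eta,0)\psi$ satisfies $\|u-e^{i\vartheta}\chi\|\to0$. For $\chi_1,\chi_2\in\mathcal D$, consider the bounded function $z=\langle\chi_1,u\rangle\langle u,\chi_2\rangle$, which is insensitive to the phase of $u$. We have $\langle\chi_j,u\rangle'=-i\langle W_I\chi_j,u\rangle$, first for $\psi\in\mathcal Q$ and then by density for all $\psi$. Using (3.7) for $\chi_1$ and $\chi_2$, we find

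$$\frac{z(0)-z(s)}{J(s)}\ \longrightarrow\ -i\lambda L^{1-N}\Big[\langle p^N\chi_1,\chi\rangle\langle\chi,\chi_2\rangle-\langle\chi_1,\chi\rangle\langle\chi,p^N\chi_2\rangle\Big]. \tag{3.8}$$

The left-hand side tends to zero, so the bracket vanishes.

If $\chi\ne0$, choose $\chi_2$ with $\langle\chi,\chi_2\rangle\ne0$. There is then a number $\mu$ such that $\langle p^N\chi_1,\chi\rangle=\mu\langle\chi_1,\chi\rangle$ for all $\chi_1\in\mathcal D$. In the momentum representation this says that $(p^N-\mu)\chi=0$ almost everywhere, which forces $\chi=0$. Thus $\chi=0$ and $\|\psi\|=\|\chi\|=0$, completing the proof of Result 1.

### 3.3 The two-parameter family

When (3.1) holds, the operators $\Omega a_k\Omega^*$, $\Omega q\Omega^*$ and $\Omega p\Omega^*$ form an irreducible set of asymptotic canonical variables. The states with no incoming oscillator quanta are exactly the vectors $\Omega(g\otimes|0\rangle)$ with $g\in L^2(\mathbb R)$.

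A Fock vacuum for the zero mode is specified by writing $q+\eta p/L=L^{-1/2}(\chi_0(\eta)a_0+\text{h.c.})$. As in [2], the commutation relations give, up to a constant phase,

$$\chi_0(\eta)=b_1+\frac i{2b_2}+b_2\eta,\qquad b_1\in\mathbb R,\quad b_2>0 . \tag{3.9}$$

The normalised function annihilated by $a_0$ is $g_{b_1,b_2}\propto\exp[-Lb_2^2q^2/(1+2ib_1b_2)]$. The interacting "in" vacua are therefore

$$\Psi_{b_1,b_2}=\Omega\,(g_{b_1,b_2}\otimes|0\rangle). \tag{3.10}$$

Distinct parameters give distinct states. For $P=\frac12m^2\phi^2$ these are the vacua of [2], and (3.1) makes precise the falloff that was left unspecified there.

For a scale factor proportional to $t^\nu$, $\nu>0$, where $t$ is the cosmological time, (3.1) holds whenever $\nu\le1$. For $\nu>1$ we have $|\eta|\sim t^{1-\nu}$, so that the integral behaves as $\int_0t^{\nu-N(\nu-1)}dt$. The condition is hence

$$\nu<\frac{N+1}{N-1}. \tag{3.11}$$

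The threshold is $3$ for the free field and $5/3$ for a quartic potential. For $5/3\le\nu<3$ the free vacua exist, but with an arbitrarily weak quartic coupling no state approaches any of them in the past.

### 3.4 Secular growth

Let the interaction start at time $s$. The Dyson series of $\Omega(\eta)^*\Omega(s)$, in powers of $P$, has the terms

$$D_n(\eta,s)=(-i)^n\int_{s<\eta_1<\dots<\eta_n<\eta}W_I(\eta_n)\cdots W_I(\eta_1)\,d^n\eta . \tag{3.12}$$

Assume (3.1). The argument for (3.4) gives $\|S_0^{j/2}W_I(\eta)\chi\|\le K_jw'(\eta)\|S_0^{(j+N)/2}\chi\|$. The identity

$$\Omega(s)\chi=\Omega(\eta)\chi-i\int_s^\eta\Omega(\eta')W_I(\eta')\chi\,d\eta'$$

thus extends to the domain of $S_0^{N/2}$ and may be iterated. For $\chi\in\mathcal D$ and $s\le\eta\le0$ we obtain

$$\|D_n\chi\|+\Big\|\Omega(\eta)^*\Omega(s)\chi-\sum_{j<n}D_j\chi\Big\|\le K_n\,w(\eta)^n . \tag{3.13}$$

The bound is independent of $s$, and each $D_n\chi$ converges as $s\to\eta_{in}$. The early time region therefore produces no secular growth, either at any finite order or in the remainder.

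When (3.1) fails, growth appears at first order. As $p$ is a centred Gaussian of variance $Lb_2^2$ in the state $g_{b_1,b_2}$, (3.7) gives

$$\|D_1(0,s)(g_{b_1,b_2}\otimes|0\rangle)\|\ \sim\ \lambda L^{1-N/2}\sqrt{(2N-1)!!}\;b_2^N\,J(s). \tag{3.14}$$

The leading growth depends on the vacuum only through $b_2$.

## 4 Beyond the threshold

In this section we show that the failure of free asymptotics can be confined to the zero mode. We compare $U$ with the propagator $U_r$ of

$$H_r(\eta)=H_0+L\,C(\eta)P_{c(\eta)}(q), \tag{4.1}$$

which describes free massless oscillators together with one decoupled anharmonic degree of freedom.

**Result 2.** *Assume (2.2) and $\int_{\eta_{in}}^0C^{2/N}d\eta<\infty$. Then the strong limit $\Omega_r=\lim_{\eta\to\eta_{in}}U(0,\eta)U_r(\eta,0)$ exists and is unitary.*

Let $\|\chi\|_{r,\eta}^2=\langle\chi,(1+H_0+Cq^N)\chi\rangle$. The arguments of Section 2, with $\mathcal V$ replaced by $L(1+q^N)$ and $Y$ by a constant, show that $U_r$ exists and satisfies (2.15) in this norm.

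Let $\Pi_\Lambda$ be the spectral projection for $H_{osc}\le\Lambda$. It has finite rank on $\mathfrak F$, it commutes with $U_r$, and it does not increase $\|\cdot\|_{r,\eta}$. By (2.10) and (2.13), uniformly in $\eta\le0$,

$$\|\psi\|_{r,\eta}\le K\|\psi\|_\eta,\qquad\|\Pi_\Lambda\chi\|_\eta\le K_\Lambda\|\chi\|_{r,\eta}. \tag{4.2}$$

Because $X_1=0$, the difference $H-H_r$ consists of the terms with $l\ge2$ in (2.7). For these terms,

$$C|P_c^{(l)}(q)|\le KC^{l/N}\big(C^{1/N}|q|+(C\ell)^{1/N}\big)^{N-l}\le KC^{2/N}(1+Cq^N). \tag{4.3}$$

As $X_l\Pi_\Lambda$ is bounded and commutes with $q$, the Cauchy-Schwarz inequality gives, for $\chi=\Pi_\Lambda\chi$,

$$|\langle\chi,(H-H_r)\psi\rangle|\le K_\Lambda C^{2/N}\|\chi\|_{r,\eta}\|\psi\|_{r,\eta}. \tag{4.4}$$

We now use a quadratic form version of Cook's method [19]. Evolve one vector $\chi=\Pi_\Lambda\chi$ from time $s$ towards the past with both propagators. The overlap of the two solutions starts at $\|\chi\|^2$, and its derivative is bounded by (4.4). Both solutions have bounded energy, by (2.15) and (4.2). Hence

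$$\|U(\eta,s)\chi-U_r(\eta,s)\chi\|^2\le K_\Lambda\|\chi\|^2_{r,s}\int_{\eta_{in}}^sC^{2/N}d\eta',\qquad\eta\le s. \tag{4.5}$$

Taking $\chi=U_r(s,0)\chi_1$ with $\chi_1\in\mathcal D$, (4.5) is the Cauchy criterion for $\Omega_r\chi_1$. Taking instead $\chi=\Pi_\Lambda\psi(s)$ with $\psi\in\mathcal Q$, we have $\|\psi(s)-\chi\|^2\le K/\Lambda$ and $\|\chi\|_{r,s}\le K$. As in (3.6), $U_r(0,\eta)\psi(\eta)$ then converges. This proves Result 2.

We end with two comments.

First, for $N=4$ the integral in Result 2 is the cosmological time elapsed since the singularity. Result 2 therefore covers the quartic theory in every spacetime satisfying (2.2) whose singularity lies at a finite cosmological time. The oscillator modes always have an "in" vacuum there, and the states without incoming quanta form the space $\Omega_r(L^2(\mathbb R)\otimes|0\rangle)$. Beyond the threshold (3.1), the remaining degree of freedom is no longer asymptotically a free particle.

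Second, for even $P$ we may take the field to be antiperiodic, or twisted. There is then no zero mode. Section 3.1 applies with $q$ and $p$ deleted, with only even Wick powers, and with $w=\int C\ell\,d\eta$. Since $C\ell\le K\sqrt C$, the twisted field has a unitary $\Omega$ and a unique "in" vacuum for every singularity at finite cosmological time, whatever the degree $N$.

## 5 Detector's response in spatially compactified Milne spacetime

In this section we set $C=e^{2a\eta}$ with $a>0$, so that $t=a^{-1}e^{a\eta}$, and we return to the periodic field. Condition (3.1) holds for every $N$, and $w\le K\kappa$, where $\kappa(\eta)=e^{2a\eta}\rho(\eta)^N$.

### 5.1 Energy of the "in" states

To couple a pointlike detector, we need convergence in a stronger norm than that of Result 1. For $\chi\in\mathcal D$, write $\psi=\Omega\chi$, $\chi(\eta)=e^{-i\eta H_0}\chi$ and $\delta(\eta)=\psi(\eta)-\chi(\eta)$. We shall show that $\psi\in\mathcal Q$ and

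$$\|\delta(\eta)\|_\eta\le K\kappa,\qquad\|q\delta(\eta)\|\le K\kappa\rho,\qquad\eta\le0 . \tag{5.1}$$

We now have $W'=2aC\widetilde W$, so that $\pm W'\le KA$. Taking $\varepsilon=\lambda/5$ in (2.12) gives $C\widetilde W\le\frac32W+KC(Y+\ell)$. For large $b$, (2.11) then implies $W'\le3aA$, and (2.14) gives

$$\|U(\eta,s)y\|_\eta\le e^{3a(\eta-s)/2}\|y\|_s,\qquad s\le\eta\le0 . \tag{5.2}$$

Let $y(\eta)=A^{-1}W\chi(\eta)$. Its derivative is

$$y'=-A^{-1}W'A^{-1}W\chi(\eta)+A^{-1}(W'-iWH_0)\chi(\eta).$$

The vectors $W\chi(\eta)$, $W'\chi(\eta)$ and $WH_0\chi(\eta)$ have norms at most $K\kappa$, as in (3.4). Hence $\|y\|_\eta+\|y'\|_\eta\le K\kappa$.

The vector $u(\eta)=U(\eta,s)\chi(s)-\chi(\eta)+y(\eta)$ satisfies $iu'=Hu+by+iy'$ and $u(s)=y(s)$. By Duhamel's formula and (5.2),

$$\|u(\eta)\|_\eta\le Ke^{3a(\eta-s)/2}\kappa(s)+K\int_s^\eta e^{3a(\eta-s')/2}\kappa(s')\,ds'\le K\kappa(\eta), \tag{5.3}$$

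where the last step uses $\frac32<2$. As $s\to-\infty$, $U(\eta,s)\chi(s)$ tends to $\psi(\eta)$ in $\mathcal H$. Lower semicontinuity of closed forms gives $\psi(\eta)\in\mathcal Q$ and the first bound in (5.1).

Finally, $i\delta'=H\delta+W\chi(\eta)$. The argument of (2.16) shows that $\|h\delta\|$ changes at a rate of at most $\|p\delta\|/L+\|qW\chi(\eta)\|\le K\kappa\rho$. Integrating from $-\infty$ and letting $R\to\infty$ gives the second bound.

### 5.2 Finiteness of the response

Let the detector have the energy gap $\omega$ and follow a smooth timelike worldline $x(\eta)$ with proper time $\tau$. It is switched on sharply at $\eta_0$ and off at $\eta_1$. To leading order in the detector's coupling, its transition probability is a multiple of the response function [3]

$$\mathcal F=\Big\|\int_{\eta_0}^{\eta_1}f(\eta)\,U(0,\eta)\,\phi(x(\eta))\,\psi(\eta)\,d\eta\Big\|^2,\qquad f=\frac{d\tau}{d\eta}e^{i\omega\tau}. \tag{5.4}$$

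We define (5.4) by cutting off the mode sum (2.4) in $\phi(x(\eta))$ and then removing the cutoff. The field's self-interaction is included exactly.

Suppose that $\psi\in\mathcal Q$ and $T\psi=0$, as is the case for (3.10). Write $\xi_0=q$. Since $\xi_k\psi(\eta)$ has total momentum $k$, the modes contribute orthogonal vectors:

$$\mathcal F=\sum_k\|\Phi_k\psi\|^2,\qquad\Phi_k\psi=\int_{\eta_0}^{\eta_1}f\,\widetilde U\xi_k\psi(\eta)\,d\eta,\qquad\widetilde U=e^{-ikx(\eta)}U(0,\eta). \tag{5.5}$$

Each term is finite, since $\xi_k$ maps $\mathcal Q$ boundedly to $\mathcal H$. Convergence of the sum follows from the estimate

$$\|\Phi_k\psi\|\le\frac K{|k|}\,\|f\|_{C^1}\,\|\psi(\eta_0)\|_{\eta_0},\qquad k\ne0, \tag{5.6}$$

which we now prove. Here $v=dx/d\eta$ satisfies $|v|\le v_0<1$. The constant depends on the trajectory only through $v_0$ and upper bounds on $|v'|$, $\eta_1-\eta_0$ and $\eta_1$.

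Normalise $\|f\|_{C^1}=\|\psi(\eta_0)\|_{\eta_0}=1$. Since $\pm W'\le KA$, the norms $\|\cdot\|_\eta$ on $[\eta_0,\eta_1]$ are uniformly equivalent, and $\|\psi(\eta)\|_\eta+\|A^{-1/2}\psi'(\eta)\|\le K$. We split

$$\psi(\eta)=\psi_1+\psi_2,\qquad\psi_1=(1+A(\eta_0)/|k|)^{-1}\psi(\eta).$$

The spectral theorem gives

$$\|\psi_2\|\le K|k|^{-1/2},\qquad\|\psi_2\|_\eta\le K,\qquad\|\psi_1\|+\|\psi_1'\|\le K|k|^{1/2}. \tag{5.7}$$

We also have

$$\|a_ky\|\le K|k|^{-1/2}\|y\|_\eta,\qquad\|a_k^\dagger y\|\le\|y\|+\|a_ky\| . \tag{5.8}$$

It follows that $\|a_{-k}\psi(\eta)\|+\|a_k^\dagger\psi_2\|\le K|k|^{-1/2}$. Only the contribution of $a_k^\dagger\psi_1$ remains to be bounded.

On the subspace $T=k$ we have $H_{osc}\ge|k|$. Choose $1-\varepsilon>v_0$ in (2.13). On this subspace the operator $B=A-kv$ is then comparable with $A$, and $\pm B'\le KA$ and $A\ge|k|/K$. The adjoint of the first bound in (5.8) is $\|A^{-1/2}a_k^\dagger\|\le K|k|^{-1/2}$. For $Ty=0$ we therefore have

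$$\|B^{-1}a_k^\dagger y\|+\|(B^{-1})'a_k^\dagger y\|\le K\|y\|/|k| . \tag{5.9}$$

Set $z=fB^{-1}a_k^\dagger\psi_1$. By (5.7) and (5.9), $\|z\|+\|z'\|\le K|k|^{-1/2}$. As $\widetilde U'=i\widetilde U(B-b)$ on this subspace, integration by parts gives

$$\int f\,\widetilde Ua_k^\dagger\psi_1\,d\eta=-i\big[\widetilde Uz\big]_{\eta_0}^{\eta_1}+\int\widetilde U(bz+iz')\,d\eta . \tag{5.10}$$

This too has norm at most $K|k|^{-1/2}$. Including the factor $(2|k|L)^{-1/2}$ from (2.4) proves (5.6).

### 5.3 Inertial detector at early times

We take the inertial trajectories of [2]. The detector is switched on at $t=t_0$ with rapidity $\theta$ relative to the comoving observers. In the Minkowski coordinates $y^0=t\cosh ax$ and $y^1=t\sinh ax$, its worldline is

$$y^0=t_0+(\tau-t_0)\cosh\theta,\qquad y^1=(\tau-t_0)\sinh\theta,\qquad t_0\le\tau\le t_0+\Delta\tau . \tag{5.11}$$

We let $t_0\to0$ with $\theta$, $\omega$ and $\Delta\tau/t_0$ fixed. Both $\eta-\eta_0$ and $x$ depend only on $\tau/t_0$. The constant in (5.6) is hence uniform in this limit, and $\|f\|_{C^1}=O(t_0)$.

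Let $\chi=g_{b_1,b_2}\otimes|0\rangle$ and $\psi=\Omega\chi$. By (5.1), $\|\psi(\eta_0)\|_{\eta_0}\le K$. Let $\Phi_k^0$ denote $\Phi_k$ with $U$ replaced by the massless free propagator. The corresponding free response is

$$\mathcal F^0=\frac1L\Big|\int e^{i\omega\tau}\chi_0^*(\eta)\,d\tau\Big|^2+\sum_{k\ne0}\frac1{2|k|L}\Big|\int e^{i\omega\tau+i|k|\eta-ikx}\,d\tau\Big|^2 , \tag{5.12}$$

which has the form studied in [6]. Integration by parts gives $\|\Phi_k^0\chi\|\le Kt_0/|k|$ for $k\ne0$, so that $\mathcal F^0\le Kt_0^2\rho^2$. Here and below, $\rho$ and $\kappa$ are evaluated at $\eta_0$.

The interacting and free amplitudes differ by

$$\Omega^*\Phi_k\psi-\Phi_k^0\chi=\int f e^{-ikx}\Big[\Omega^*U(0,\eta)\xi_k\delta(\eta)+\Omega^*(\Omega(\eta)-\Omega)e^{i\eta H_0}\xi_k\chi(\eta)\Big]d\eta . \tag{5.13}$$

By (5.1), (5.8) and (3.5), the norm of (5.13) is at most $Kt_0\kappa|k|^{-1/2}$ for $k\ne0$, and at most $Kt_0\kappa\rho$ for $k=0$. By (5.6), it is also at most $Kt_0/|k|$ for $k\ne0$. Since $\sum_{k\ne0}\min(\kappa^2/|k|,k^{-2})\le K\kappa^2\rho$, the total amplitudes differ in norm by at most $Kt_0\kappa\rho$. Therefore

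$$\mathcal F=\mathcal F^0+O\big(t_0^4\,|\ln(at_0)|^{N+2}\big). \tag{5.14}$$

In (5.12) we may now put $e^{i\omega\tau}=1+O(t_0)$. The error in the sum is controlled by the same integration by parts, because the $\eta$-derivative of $e^{i\omega\tau}$ is also $O(t_0)$. Let $\bar\eta$ be the proper time average of $\eta$ over the trajectory, which equals $a^{-1}\ln(at_0)$ plus a constant. Collecting, we have the following.

**Result 3.** *In the spatially compactified Milne spacetime, for every $P$, the response in the vacuum $\Psi_{b_1,b_2}$ is finite on every smooth timelike worldline segment of compact extent. On the trajectories (5.11), as $t_0\to0$,*

$$\frac{\mathcal F}{(\Delta\tau)^2}=\frac1L\left[(b_1+b_2\bar\eta)^2+\frac1{4b_2^2}\right]+\Gamma+O\big(t_0\ln^2(at_0)\big), \tag{5.15}$$

*where*

$$\Gamma=\sum_{k\ne0}\frac1{2|k|L}\Big|\frac1{\Delta\tau}\int e^{i|k|\eta-ikx}d\tau\Big|^2$$

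*is independent of $t_0$, $\omega$, $P$, $b_1$ and $b_2$.*

The coefficients of $\bar\eta^2$ and $\bar\eta$ in (5.15) are $b_2^2/L$ and $2b_1b_2/L$. As $b_2>0$, they determine both parameters. A detector with any fixed gap and any peculiar velocity thus identifies the vacuum from its early time response, without knowledge of the mass or the self-coupling.

### 5.4 Peculiar velocity in the free theory

For the free field, the numerical results in [2] show a shift of the resonances with the detector's rapidity. The shift was reported to persist in the "in" vacuum but not in the "out" vacuum, for $aL=0.2$ and $aL=1$, even when the two vacua have the same zero mode state. We can test this directly.

With $n=|k|/a$, the oscillator mode functions are [2]

$$\chi_k^{in}=\sqrt{\frac{\pi}{2a\sinh\pi n}}\,J_{-in}(mt),\qquad\chi_k^{out}=\frac12\sqrt{\frac\pi a}\,e^{\pi n/2}H^{(2)}_{in}(mt), \tag{5.16}$$

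where the subscripts of $J$ and $H^{(2)}$ are the imaginary orders $\mp i\,n$. The Bessel function connection formulas give the standard relation [20]

$$\chi_k^{in}=\sqrt{1+\beta_k^2}\,\chi_k^{out}+\beta_k\chi_k^{out\,*},\qquad\beta_k=(e^{2\pi|k|/a}-1)^{-1/2}. \tag{5.17}$$

In either vacuum, $\mathcal F(\omega)=\sum_k|I_k(\omega)|^2$ with $I_k(\omega)=L^{-1/2}\int e^{-i\omega\tau+ikx}\chi_k\,d\tau$. By (5.17),

$$I_k^{in}(\omega)=\sqrt{1+\beta_k^2}\,I_k^{out}(\omega)+\beta_kI_{-k}^{out}(-\omega)^*.$$

When the zero mode states agree, the triangle inequality in the sum over $k$ gives

$$\Big|\sqrt{\mathcal F^{in}(\omega)}-\sqrt{\mathcal F^{out}(\omega)}\Big|\le\beta\sqrt{\mathcal F^{out}(-\omega)}+\tfrac12\beta^2\sqrt{\mathcal F^{out}(\omega)}, \tag{5.18}$$

where $\beta=(e^{4\pi^2/(aL)}-1)^{-1/2}$ is the largest of the $\beta_k$.

This bound holds on every worldline and for every switching interval. For $aL\le1$ we have $\beta<3\times10^{-9}$. The exact responses in the two vacua are hence indistinguishable on the scale of the resonance peaks, at every rapidity. The reported difference between them must be an artefact of the numerical evaluation.

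## 6 Conclusions

We have extended the massive zero mode vacua of [1,2] to scalar fields with arbitrary stable polynomial self-interactions in $1+1$ dimensions. The two-parameter family survives precisely when (3.1) holds. In that case the interacting Hilbert space is unitarily identified with the space of free data at the singularity, and the early time region causes no secular growth. When (3.1) fails, no state is asymptotically free, and the first-order growth is given by (3.14). For a quartic potential and any singularity at finite cosmological time, this failure affects only the zero mode.

In Milne, the interacting vacua give a finite response for a pointlike detector with sharp switching. The early time response determines both vacuum parameters, and the potential enters it only through the correction in (5.14).

Our estimates concern the approach to the singularity and finite times. They do not address secular growth as $t\to\infty$, of the type found in [9]. We have treated the detector to leading order in its coupling, kept the geometry fixed, and not determined whether the condition in Result 2 is optimal. These questions remain open.

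## Appendix: Lower bound on the interaction

In this appendix we prove (2.10). The method is Nelson's [21], arranged so that the bound is uniform in $q$.

Let $\xi^{(n)}$ be the part of $\xi$ with $|k|\le2\pi n/L$. Its variance satisfies $\sigma_n\le1+\ln n$. Let $G$ and $G_n$ be the covariances of $\xi$ and $\xi^{(n)}$, and let

$$R_{l,n}=X_l-\int:\!(\xi^{(n)})^l\!:dx .$$

The Fourier coefficients of $G$ are $O(1/|k|)$. Hence $\|G-G_n\|_{L^2}\le Kn^{-1/2}$, and by the Hausdorff-Young inequality $G$ and $G_n$ are bounded in each $L^r(S^1)$, $r<\infty$, uniformly in $n$. It follows that

$$\mathbb E\,R_{l,n}^2=l!\,L\int(G^l-G_n^l)\,dx\le Kn^{-1/2}.$$

For a Gaussian polynomial of degree $l$, the $L^r$ norm with $r\ge2$ is at most $(r-1)^{l/2}$ times the $L^2$ norm [14]. Thus

$$\|R_{l,n}\|_{L^r}\le K_0\,r^{N/2}n^{-1/4},\qquad 1\le l\le N. \tag{A.1}$$

Define

$$I_n=\int(q+\xi^{(n)})^Ndx,\qquad B_n=(1+\sigma_n)^{N/2}+\sum_{l=1}^N|R_{l,n}|^{N/l}. \tag{A.2}$$

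As $\xi^{(n)}$ has zero spatial mean, Jensen's inequality gives $I_n\ge Lq^N$. We decompose

$$V_j=\int:\!(q+\xi^{(n)})^j\!:dx+\sum_{l=1}^j\binom jl q^{j-l}R_{l,n}. \tag{A.3}$$

The first integrand is $(q+\xi^{(n)})^j$ plus fixed multiples of $\sigma_n^i(q+\xi^{(n)})^{j-2i}$, $i\ge1$. Young's and Hölder's inequalities, together with $I_n\ge Lq^N$, therefore give

$$V_N\ge\tfrac12I_n-K_1B_n,\qquad1+q^N+\sum_{j=1}^{N-1}|V_j|^{N/j}\le K(I_n+B_n), \tag{A.4}$$

with constants independent of $n$ and $q$. Eliminating $I_n$ and taking the infimum over $n$, we obtain the first bound in (2.10), with

$$Y=(K_1+\tfrac12)\inf_nB_n . \tag{A.5}$$

This function is translation invariant and independent of $q$.

It remains to bound the tail of $Y$. For large $y$, choose $n$ to be the integer part of $\exp(\frac14y^{2/N})$, so that $(1+\sigma_n)^{N/2}\le y/2$. If $B_n>y\ge2N$, then $|R_{l,n}|>1$ for some $l$. We apply Markov's inequality to (A.1) with $r=(n^{1/4}/(eK_0))^{2/N}$, obtaining

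$$\operatorname{Prob}\big(\inf\nolimits_{n'}B_{n'}>y\big)\le Ne^{-r}. \tag{A.6}$$

As $r$ grows faster than any power of $y$, all exponential moments of $Y$ are finite.

Finally, Young's inequality applied to $V_N=\sum_l\binom Nlq^{N-l}X_l$ gives the second bound in (2.10), with $Z=Y+K\sum_{l\ge1}|X_l|^{N/l}$.
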